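\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cone}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{LTheorem}{Localization Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
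\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Positive energy representations of gauge groups:\\
Localization from a triple commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Localization Theorem of Janssens and Neeb: if the
timelike generators have no common fixed point, then a projective positive energy
representation of a connected gauge group with $1$-connected semisimple fibers
depends only on the restriction of the gauge transformations to an invariant
$1$-dimensional submanifold. The central step is to show that a measure $\mu$,
transversal to the flow, is discrete. We observe that $\int h^3\,d\mu$ is a triple
commutator of three operators, each of which is controlled by the $L^2(\mu)$-norm
of~$h$. Thus $\mu(V)\leq C\mu(V)^{3/2}$, so that open sets cannot have small
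positive measure. The argument uses only smooth test functions and smooth vectors.
It needs no classification of cocycles, no completion of the gauge algebra, no
integration of Lie algebra representations, and no integrality theorem.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Loop groups have a rich supply of projective unitary representations in which the
generator of rotations is bounded below \cite{PS86}. One can pull them back to a
gauge group over a manifold $M$ with a flow by restricting the gauge
transformations to a closed orbit. Janssens and Neeb \cite{JN24} proved that, in
the absence of fixed points, \emph{every} positive energy representation comes from
dimension one.

Let $\cK\to M$ be a bundle of $1$-connected semisimple Lie groups on which a Lie
group $P$ acts by automorphisms, and let $\Gamma_c(M,\cK)$ be its group of compactly
supported sections. The motivating case is the adjoint bundle of a principal bundle.
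For a projective unitary representation of $\Gamma_c(M,\cK)_0\rtimes P$, let
$\cone\subseteq\fp$ be the cone of generators whose Hamiltonian is bounded below.

\begin{LTheorem}[{\cite[Thms.~7.1 and 7.19]{JN24}}]
Let $\ol\rho$ be a smooth projective unitary representation of
$\Gamma_c(M,\cK)_0\rtimes P$ whose cone $\cone$ has no fixed points in $M$. Then
there are a closed, embedded, $P$-invariant submanifold $S\subseteq M$ of dimension
one and a positive energy representation $\ol\rho_S$ that give a commutative diagram
\[
\xymatrix{
\Gamma_c(M,\cK)_0 \ar[d]_{r_S}\ar[r]^-{\ol\rho} & \PU(\cH)\\
\Gamma_c(S,\cK)\ar[ru]_{\ol\rho_S} &
}
\]
in which $r_S$ is the restriction map.
\end{LTheorem}

The purpose of this paper is to give a simpler proof. We prove the full statement
(Theorem~\ref{thm:main}): neither $M$ nor the fibers have to be compact, the bundle
may be nontrivial, and the gauge group may be replaced by its simply connected cover.

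\subsection{Structure of the present paper}

Almost all of the work takes place in a flow box $I\times B$ for a single generator
in~$\cone$, with Hamiltonian $H$. There the gauge algebra is
$C_c^\infty(I\times B,\fk)$, and the flow acts by $D=\partial_t$. We write $\pi$ for
the derived projective representation and $\omega$ for its cocycle.

\paragraph{Step 1.} In \S\ref{sec:pe} we bound the operator $J(\xi)=[H,\pi(\xi)]$,
which is $i\pi(D\xi)$ up to a scalar, in terms of $H$ and the number
$q(\xi)=\omega(\xi,D\xi)$.

\paragraph{Step 2.} In \S\ref{sec:local} and \S\ref{sec:measure} we evaluate $q$ on
product functions $\xi=a(t)h(x)X$, for one well chosen $X$ in each simple ideal
of~$\fk$. The result is $\|a'\|^2\int_B h^2\,d\mu$ for a measure $\mu$ on $B$, which
is zero for a noncompact ideal.

\paragraph{Step 3.} This is the new ingredient (\S\ref{sec:triple}). Let $X,Y,Z$ be a
standard basis of a copy of $\mathfrak{su}(2)$, and let $b=(a')^2$. Then
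\[
\big[[J(ahX),J(ahY)],J(bhZ)\big]=\|b'\|^2\Big(\int_B h^3\,d\mu\Big)\one .
\]
Taking the expectation in a single smooth vector and applying Step~1, we find
$\int h^3\,d\mu\leq C(\int h^2\,d\mu)^{3/2}$. Hence the support of $\mu$ is
locally finite.

\paragraph{Step 4.} In \S\ref{sec:loc} we take for $S$ the support of the
representation. Step~3 shows that $S$ is a curve, and that sections vanishing on $S$
act by scalars. Since $S$ is defined without reference to a generator, the
equivariant theorem needs no separate argument. Elementary topology takes us back to
the group.

\medskip

Apart from textbook facts, we quote two results: the Lie group structure of
$\Gamma_c(M,\cK)$ \cite{JN17}, and the lifting of smooth projective representations
to central extensions \cite{JN19}. Neither involves positive energy. No statement from
\cite{JN24} is assumed.

\subsection{Connection to the existing literature}

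\paragraph{The original proof.} To our knowledge, \cite{JN24} contains the only
earlier proof; the case of a torus had been studied by Torr\'esani \cite{To87}.
Janssens and Neeb start from the classification of cocycles in \cite{JW13,JN17} and
obtain the measure $\mu$ from a Cauchy--Schwarz estimate. They refine this estimate,
make it global, and extend the representation to Sobolev--Lie algebras of sections
that are only measurable across the flow. This allows them to insert indicator
functions. They then construct analytic vectors, integrate the resulting
representation to a Banach--Lie group, and deduce from the period group of its cocycle
that $2\pi\mu$ is integer valued. Proposition~\ref{prop:cubic} replaces everything
after the first Cauchy--Schwarz estimate in this chain.

\paragraph{Estimates and cocycles.} Lemma~\ref{lem:CS}(a) is that first estimate
\cite[\S3.4]{JN24}, which goes back to Neeb and Zellner \cite[Thm.~2.8]{NZ13}.
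Part~(b) is the familiar device of commuting with the Hamiltonian, as in Nelson's
commutator theorem \cite{Ne72} and in \cite[\S6.3]{JN24}. The computation in
\S\ref{sec:measure} is a small piece of the standard one for current algebras
\cite[\S4.2]{PS86}, and the passage from positivity to a measure is that of
\cite[\S5.1]{JN24}. The use of the $1$-connectedness of $\Gamma_c(S,\cK)$ in
\S\ref{sec:group} also follows \cite[\S7.4]{JN24}. We include proofs of all of these.

\paragraph{Sets of small measure.} That positivity in a current algebra can exclude
sets of small measure is known from the no-go theorem for quadratic white noise, where
\'Sniady \cite[\S6]{Sn00} exhibits vectors of negative norm in a would-be Fock
representation. No vacuum vector is available in our setting, and the energy bounds
take its place. The link between $L^p$-inclusions and lower bounds for the measure of
sets is classical \cite{Vi85}.

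\paragraph{Fixed points.} Representations that are concentrated at a fixed point of
the flow lead to groups of jets. They are studied by Niestijl \cite{Ni22} and lie
outside the scope of the Localization Theorem.

\section{Positive energy representations}\label{sec:pe}

In this section we fix the setting and derive the two operator estimates on which the
proof rests. Scalar products are linear in the second argument.

\subsection{Gauge groups and their symmetries}\label{sec:setting}

Let $M$ be a $\sigma$-compact finite dimensional manifold without boundary. Let
$\cK\to M$ be a smooth, locally trivial bundle of $1$-connected semisimple Lie groups,
with Lie algebra bundle $\fK\to M$. By \cite[Prop.~2.3]{JN17}, $\Gamma_c(M,\cK)$ is a
Lie group whose Lie algebra is the LF-space
\[ \fg:=\Gamma_c(M,\fK), \]
and the pointwise exponential map is a diffeomorphism from a neighborhood of $0$ onto
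a neighborhood of~$\one$. We write $G$ for either $\Gamma_c(M,\cK)_0$ or its simply
connected cover.

Let $P$ be a Lie group with Lie algebra $\fp$ and an exponential function. We suppose
that $P$ acts smoothly on $\cK$ by bundle automorphisms, and that $\alpha$ is the
resulting smooth action on $G$ and $\fg$. On sections, it is given by
$(\alpha_\tau\sigma)(m)=\tau.\sigma(\tau^{-1}.m)$.

\begin{Definition}[Positive energy cone]
A homomorphism $\ol\rho\colon G\rtimes_\alpha P\to\PU(\cH)$ is a \emph{smooth
projective unitary representation} if the rays with a smooth orbit map are dense in
the projective space of $\cH\neq\{0\}$. Its \emph{positive energy cone} $\cone$
consists of those $p\in\fp$ for which $t\mapsto\ol\rho(\one,\exp tp)$ is induced by
$e^{-itH}$, with $H$ self-adjoint and bounded below. We say that $\cone$ \emph{has no
fixed points} if for each $m\in M$ there is a $p\in\cone$ whose vector field on $M$
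does not vanish at~$m$.
\end{Definition}

From now on we fix such a representation $\ol\rho$, and we set
\[
\fn:=\{\xi\in\fg \;:\; \ol\rho(\exp s\xi)=\one \text{ for all } s\in\R\}.
\]
This set is $P$-invariant, because $\ol\rho\circ\alpha_\tau$ is conjugate to $\ol\rho$
on $G$.

\subsection{The derived representation}

We use the following general result.

\begin{Theorem}[{\cite[Thm.~4.3, Cor.~4.5]{JN19}}]\label{thm:lift}
Let $\ol\rho$ be a smooth projective unitary representation of a locally convex Lie
group $Q$. Then
\[ Q^\sharp=\{(g,V)\in Q\times\U(\cH):\ol\rho(g)=\T V\} \]
is a central Lie group extension of $Q$ by $\T$, locally trivial as a principal
bundle, and the representation $\rho(g,V)=V$ has a dense space $\cH^\infty$ of smooth
vectors.
\end{Theorem}

Choose $p\in\cone$, and let $D:=\frac{d}{dt}\big|_{t=0}\alpha_{\exp tp}$ be the
corresponding derivation of~$\fg$. We apply Theorem~\ref{thm:lift} to the
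representation $(g,t)\mapsto\ol\rho(g,\exp tp)$ of $Q=G\rtimes\R$. Composing the
derived representation of $\rho$ with a continuous linear splitting of the Lie algebra
extension, we obtain a linear map $\pi$ from $\fg\rtimes\R D$ to the skew-symmetric
endomorphisms of $\cH^\infty$, with
\begin{equation}\label{eq:comm}
[\pi(x),\pi(y)]=\pi([x,y])+i\omega(x,y)\one
\end{equation}
for a continuous real $2$-cocycle $\omega$. All operator identities below are
identities on the invariant domain $\cH^\infty$.

For $\xi\in\fg$, the one-parameter group $\exp(s\xi)$ lifts to $Q^\sharp$. We choose
the lift whose image $V_s$ under $\rho$ satisfies
$\frac{d}{ds}V_s\psi=\pi(\xi)V_s\psi$ for $\psi\in\cH^\infty$. This equation shows that
$\xi\in\fn$ if and only if $\pi(\xi)$ is a scalar. By \eqref{eq:comm},
\emph{$\fn$ is an ideal of $\fg$}.

Since $p\in\cone$, we can add a real constant to $i\pi(D)$ to obtain an operator
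$H\geq\one$. It defines a Hilbertian norm on $\cH^\infty$,
\[ \|\psi\|_H:=\la\psi,H\psi\ra^{1/2}\geq\|\psi\|. \]

\subsection{Cauchy--Schwarz estimates}

For $\xi\in\fg$, define the number $q(\xi):=\omega(\xi,D\xi)$ and the symmetric
operator
\begin{equation}\label{eq:J}
J(\xi):=[H,\pi(\xi)]=i\pi(D\xi)-\omega(D,\xi)\one .
\end{equation}
Scalars drop out of commutators, so that
\begin{equation}\label{eq:HJ}
[H,J(\xi)]=iJ(D\xi).
\end{equation}

\begin{Lemma}[Energy bounds]\label{lem:CS}
Let $\xi\in\fg$ satisfy $[\xi,D\xi]=0$, and let $\varphi,\psi\in\cH^\infty$.
\begin{itemize}
\item[\rm(a)] We have $q(\xi)\geq0$ and
\[ |\la\varphi,J(\xi)\psi\ra|\leq\sqrt{2q(\xi)}\,\|\varphi\|_H\|\psi\|_H. \]
In particular, $q(\xi)=0$ implies $D\xi\in\fn$.
\item[\rm(b)] If also $[D\xi,D^2\xi]=0$, then
\[ \|J(\xi)\psi\|_H\leq\sqrt{2q(\xi)}\,\|H\psi\|_H+\sqrt{2q(D\xi)}\,\|\psi\|_H. \]
\end{itemize}
\end{Lemma}

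\begin{proof}
(a) Put $\psi_s:=V_s\psi$. For $T=H$ and $T=J(\xi)$, smoothness of the orbit map of
$\psi$ gives $\frac{d}{ds}\la\psi_s,T\psi_s\ra=\la\psi_s,[T,\pi(\xi)]\psi_s\ra$. Now
$[H,\pi(\xi)]=J(\xi)$, and $[J(\xi),\pi(\xi)]=q(\xi)\one$ by \eqref{eq:comm} and
\eqref{eq:J}. Therefore
\[
0\leq\la\psi_s,H\psi_s\ra
=\|\psi\|_H^2+s\la\psi,J(\xi)\psi\ra+\tfrac12s^2q(\xi)\|\psi\|^2
\qquad\text{for all } s\in\R .
\]
It follows that $q(\xi)\geq0$ and
$\la\psi,J(\xi)\psi\ra^2\leq2q(\xi)\|\psi\|^2\|\psi\|_H^2\leq2q(\xi)\|\psi\|_H^4$.
A hermitian form on a pre-Hilbert space has the same bound as its quadratic form,
which gives the inequality. If $q(\xi)=0$, then $J(\xi)=0$, so $\pi(D\xi)$ is a scalar.

(b) Put $\varphi:=J(\xi)\psi$. By \eqref{eq:HJ},
\[
\|\varphi\|_H^2=\la\varphi,HJ(\xi)\psi\ra
=\la\varphi,J(\xi)H\psi\ra+i\la\varphi,J(D\xi)\psi\ra .
\]
Apply (a) to both terms, and cancel one factor $\|\varphi\|_H$.
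\end{proof}

\section{Cocycles for positive energy representations}\label{sec:cocycles}

We keep $p\in\cone$ fixed and work near a point $m\in M$ where its vector field does
not vanish.

\subsection{Local gauge algebras}\label{sec:local}

Choose a small open ball $B\subseteq\R^{\dim M-1}$ around $0$, embedded in $M$
transversally to the flow with center $m$, and a trivialization
$\fK|_B\cong B\times\fk$ of Lie algebra bundles. Transporting both by $\exp(-tp)$, for
$t$ in a small open interval $I\ni0$, we obtain a \emph{flow box} $U\cong I\times B$
centered at $m$, and an inclusion
\[ C_c^\infty(U,\fk)\subseteq\fg \quad\text{under which}\quad D=\partial_t. \]
We write a prime for $\partial_t$. The letters $a,b$ denote real functions of
$t\in I$, the letters $h,k$ real functions of $x\in B$, and $f,g$ real functions
on~$U$. The norm of $L^2(I,dt)$ is written $\|a\|$.

We only need the cocycle on the abelian subalgebras $C_c^\infty(U)X$, $X\in\fk$. Put
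\[ c_X(f,g):=\omega(fX,gX)\qquad\text{for } f,g\in C_c^\infty(U). \]
Note that both parts of Lemma~\ref{lem:CS} apply to $\xi=fX$, with
$q(fX)=c_X(f,f')$. As $[fX,gX]=0$, the cocycle identity gives
\[
\omega([\zeta,fX],gX)+\omega(fX,[\zeta,gX])=0\qquad\text{for } \zeta\in\fg\rtimes\R D.
\]
Taking $\zeta=D$, and then $\zeta=uY$ with $Y\in\fk$ and $u\in C_c^\infty(U)$ equal to
$1$ on the supports of $f$ and $g$, we find
\begin{align}
c_X(f',g)+c_X(f,g')&=0,\label{eq:Dinv}\\
\omega(f[Y,X],gX)+\omega(fX,g[Y,X])&=0.\label{eq:adinv}
\end{align}

\begin{Lemma}\label{lem:dichotomy}
Let $\fk_j$ be a simple ideal of $\fk$.
\begin{itemize}
\item[\rm(a)] If $\fk_j$ is noncompact, then $c_X=0$ for some nonzero $X\in\fk_j$.
\item[\rm(b)] If $\fk_j$ is compact, it contains nonzero elements with $[X,Y]=Z$,
$[Y,Z]=X$ and $[Z,X]=Y$. The forms $c_X$, $c_Y$ and $c_Z$ are equal to one form $c$,
and
\begin{equation}\label{eq:cyclic}
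c(f_1f_2,f_3)+c(f_2f_3,f_1)+c(f_3f_1,f_2)=0
\qquad\text{for } f_1,f_2,f_3\in C_c^\infty(U).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For a nonzero element $Y$ in the noncompact part of a Cartan decomposition of
$\fk_j$, the operator $\ad Y$ is nonzero and diagonalizable over $\R$. After rescaling
$Y$, we have $[Y,X]=X$ for some nonzero $X\in\fk_j$. Then \eqref{eq:adinv} reads
$2c_X=0$.

(b) Every compact simple Lie algebra contains a copy of $\mathfrak{su}(2)$. By
\eqref{eq:adinv}, the map $W\mapsto c_W(f,g)$ on $\fk$ is constant along the orbits of
the inner automorphism group, and $X,Y,Z$ lie in one orbit. Equation \eqref{eq:cyclic}
is the cocycle identity for $f_1X$, $f_2Y$ and $f_3Z$.
\end{proof}

\subsection{The transversal measure}\label{sec:measure}

For the rest of \S\ref{sec:cocycles}, let $X,Y,Z$ and $c$ be as in
Lemma~\ref{lem:dichotomy}(b).

\begin{Lemma}\label{lem:measure}
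There is a positive Radon measure $\mu$ on $B$ such that
\begin{equation}\label{eq:measure}
c(ah,a'k)=\|a'\|^2\int_Bhk\,d\mu
\qquad\text{for } a\in C_c^\infty(I),\ h,k\in C_c^\infty(B).
\end{equation}
\end{Lemma}

\begin{proof}
If $f_1$ and $f_3$ have disjoint supports, choose $f_2$ with $f_1f_2=f_1$ and
$f_2f_3=0$. Then \eqref{eq:cyclic} gives $c(f_1,f_3)=0$. We may therefore define
$c(f,g):=c(f,ug)$ for $f\in C_c^\infty(U)$ and \emph{all} $g\in C^\infty(U)$, where
$u\in C_c^\infty(U)$ is any function that equals $1$ near $\supp f$. The identities
\eqref{eq:Dinv} and \eqref{eq:cyclic} carry over in the form
\begin{equation}\label{eq:leibniz}
c(f',g)=-c(f,g'),\qquad c(f,g_1g_2)=c(fg_1,g_2)+c(fg_2,g_1).
\end{equation}
The second identity yields $c(f,1)=0$ and, by induction,
$c(f,t^n)=c(nt^{n-1}f,t)$. Since $c$ is continuous and polynomials are dense in
$C^\infty(I)$, we get
\[ c(f,b)=c(fb',t)\qquad\text{for } b\in C^\infty(I). \]
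The first identity in \eqref{eq:leibniz} yields $c(f',k)=0$ for $k\in C^\infty(B)$,
and $c(f',t)=-c(f,1)=0$. Every $b\in C_c^\infty(I)$ with integral zero is the
derivative of a function in $C_c^\infty(I)$. Hence there is a distribution $\ell$ on
$B$ with
\[ c(bh,t)=-\ell(h)\int_Ib\,dt
\qquad\text{for } b\in C_c^\infty(I),\ h\in C_c^\infty(B). \]
As $aa'h=(\frac12a^2h)'$, these rules combine to
\[
c(ah,a'k)=c(aa'h,k)+c(ahk,a')=c(aa''hk,t)=\|a'\|^2\,\ell(hk).
\]

By Lemma~\ref{lem:CS}(a), $\|a'\|^2\ell(h^2)=q(ahX)\geq0$, so $\ell$ is nonnegative on
squares. Let $0\leq k\in C_c^\infty(B)$, and let $v\in C_c^\infty(B)$ equal $1$ on
$\supp k$. Then $k+\varepsilon v^2=(v\sqrt{k+\varepsilon})^2$ is a square in
$C_c^\infty(B)$ for every $\varepsilon>0$, and hence $\ell(k)\geq0$. Thus $\ell$ is a
positive distribution, that is, a positive Radon measure.
\end{proof}

\subsection{The triple commutator}\label{sec:triple}

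We now come to the main point.

\begin{Proposition}[Discreteness of the measure]\label{prop:cubic}
There is a constant $C>0$ with
\begin{equation}\label{eq:cubic}
\Big|\int_Bh^3\,d\mu\Big|\leq C\Big(\int_Bh^2\,d\mu\Big)^{3/2}
\qquad\text{for all } h\in C_c^\infty(B).
\end{equation}
Consequently, $\supp\mu$ is a locally finite subset of $B$.
\end{Proposition}

\begin{proof}
Fix a unit vector $\psi\in\cH^\infty$ and a nonzero $a\in C_c^\infty(I)$. Put
$b:=(a')^2$, so that $b'\neq0$. For $h\in C_c^\infty(B)$, let
\[
\xi_1:=ahX,\qquad \xi_2:=ahY,\qquad \xi_3:=bhZ,\qquad J_j:=J(\xi_j).
\]
Up to additive scalars, $J_1$, $J_2$ and $J_3$ are $i\pi(a'hX)$, $i\pi(a'hY)$ and
$i\pi(b'hZ)$. Hence $[J_1,J_2]$ is $-\pi(bh^2Z)$ up to a scalar. By \eqref{eq:comm}
and \eqref{eq:measure},
\begin{equation}\label{eq:triple}
[[J_1,J_2],J_3]=-i\,[\pi(bh^2Z),\pi(b'hZ)]=c(bh^2,b'h)\one
=\|b'\|^2\Big(\int_Bh^3\,d\mu\Big)\one .
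\end{equation}

Write $\|h\|_\mu$ for the $L^2(\mu)$-norm, and set
\[
A:=\sqrt2\,\max\{\|a'\|,\|a''\|,\|b'\|,\|b''\|\},\qquad N:=\|H\psi\|_H+\|\psi\|_H .
\]
Neither number depends on $h$. By \eqref{eq:measure}, both $\sqrt{2q(\xi_j)}$ and
$\sqrt{2q(D\xi_j)}$ are at most $A\|h\|_\mu$. Lemma~\ref{lem:CS}(b) now gives
$\|J_j\psi\|_H\leq AN\|h\|_\mu$, and Lemma~\ref{lem:CS}(a) gives
\[
|\la\psi,J_iJ_jJ_l\psi\ra|=|\la J_i\psi,J_jJ_l\psi\ra|
\leq A\|h\|_\mu\,\|J_i\psi\|_H\|J_l\psi\|_H\leq A^3N^2\|h\|_\mu^3
\]
for all $i,j,l\in\{1,2,3\}$. The left hand side of \eqref{eq:triple} is a signed sum
of four such products. This proves \eqref{eq:cubic} with $C=4A^3N^2/\|b'\|^2$.

Let $V\subseteq B$ be open and relatively compact. Choose $h_n\in C_c^\infty(V)$ with
$0\leq h_n\leq1$ and $h_n\to1$ pointwise on $V$. By dominated convergence,
\eqref{eq:cubic} becomes $\mu(V)\leq C\mu(V)^{3/2}$. Thus $\mu(V)\geq C^{-2}$ whenever
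$V$ meets $\supp\mu$. Since finitely many distinct points have pairwise disjoint
neighborhoods, a relatively compact open set $W\subseteq B$ contains at most
$C^2\mu(W)$ points of $\supp\mu$.
\end{proof}

\begin{Remark}
The proposition bounds the masses of the atoms from below, but it does not show that
they are integral multiples of $\frac1{2\pi}$. Integrality is not part of the
Localization Theorem, and once that theorem is known, it becomes a question about
gauge groups in dimension one. For abelian $\fk$ there is no identity like
\eqref{eq:triple}, and in that case localization fails \cite[\S7.1]{JN24}.
\end{Remark}

\section{The Localization Theorem}\label{sec:loc}

\subsection{Statement of the theorem}

We keep the setting of \S\ref{sec:setting}. For a closed submanifold $S\subseteq M$,
let $r_S\colon G\to\Gamma_c(S,\cK)$ be the restriction homomorphism, preceded by the
covering map if $G$ is the simply connected cover. The empty set is allowed, with
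$\Gamma_c(\emptyset,\cK)=\{\one\}$.

\begin{Theorem}[Localization Theorem]\label{thm:main}
Let $\ol\rho\colon G\rtimes_\alpha P\to\PU(\cH)$ be a smooth projective unitary
representation whose positive energy cone $\cone$ has no fixed points. Then there is a
closed, embedded, $P$-invariant, $1$-dimensional submanifold $S\subseteq M$ with the
following properties. The group $\Gamma_c(S,\cK)$ is $1$-connected, $r_S$ is
surjective, and
\[ \ol\rho(g,\tau)=\ol\rho_S(r_S(g),\tau)\qquad\text{for } g\in G,\ \tau\in P, \]
where $\ol\rho_S$ is a smooth projective unitary representation of
$\Gamma_c(S,\cK)\rtimes P$ with the same positive energy cone $\cone$.
\end{Theorem}

This contains \cite[Thm.~7.19]{JN24}, its special case $P=\R$
\cite[Thm.~7.1]{JN24}, and the versions of both for the simply connected cover. We
assume from now on that $\cone$ has no fixed points.

\subsection{Localization at the Lie algebra level}

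\begin{Lemma}\label{lem:box}
Every $m\in M$ is the center of a flow box $U\cong I\times B$, for some $p\in\cone$,
such that $\fn$ contains every $\xi\in C_c^\infty(U,\fk)$ that vanishes on
$I\times\{0\}$.
\end{Lemma}

\begin{proof}
Choose $p\in\cone$ whose vector field is nonzero at $m$, and a flow box centered
at~$m$. In each simple ideal $\fk_j$ of $\fk$, take the element $X_j:=X$ of
Lemma~\ref{lem:dichotomy}. By that lemma and Lemma~\ref{lem:measure},
\[ q(ahX_j)=\|a'\|^2\int_Bh^2\,d\mu_j \]
for a measure $\mu_j$, which is zero if $\fk_j$ is noncompact. By
Proposition~\ref{prop:cubic}, we can shrink the ball $B$ so that
$\supp\mu_j\subseteq\{0\}$ for all $j$.

Let $h\in C_c^\infty(B)$ satisfy $h(0)=0$. Then $a'hX_j\in\fn$ for all
$a\in C_c^\infty(I)$, by Lemma~\ref{lem:CS}(a). Since $\fn$ is an ideal of $\fg$, the
subspace
\[ \fa:=\{W\in\fk \;:\; fhW\in\fn\text{ for all } f\in C_c^\infty(U)\} \]
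is an ideal of $\fk$. Given $f$, choose $a$ with $a'=1$ on $\supp f$. Then
\[ fh[W,X_j]=[fW,a'hX_j]\in\fn\qquad\text{for all } W\in\fk. \]
So $\fa$ contains the nonzero subspace $[\fk,X_j]$ of each $\fk_j$, and hence
$\fa=\fk$. In other words, $h\,C_c^\infty(U,\fk)\subseteq\fn$.

Finally, if $\xi\in C_c^\infty(U,\fk)$ vanishes on $I\times\{0\}$, then
$\xi=\sum_ix_i\xi_i$ with $\xi_i(t,x)=\int_0^1(\partial_{x_i}\xi)(t,sx)\,ds$. For
$u\in C_c^\infty(U)$ and $v\in C_c^\infty(B)$ equal to $1$ on $\supp\xi$, we obtain
$\xi=\sum_i(vx_i)(u\xi_i)\in\fn$.
\end{proof}

Define $S$ to be the complement in $M$ of the union of all open sets $V$ with
$\Gamma_c(V,\fK)\subseteq\fn$.

\begin{Proposition}\label{prop:LA}
The set $S$ is a closed, embedded, $P$-invariant, $1$-dimensional submanifold of $M$,
and $\fn$ contains every $\xi\in\fg$ with $\xi|_S=0$.
\end{Proposition}

\begin{proof}
By definition $S$ is closed, and it is $P$-invariant because $\fn$ is. For $m\in S$,
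let $U_m\cong I\times B$ be the flow box of Lemma~\ref{lem:box}. That lemma gives
$S\cap U_m\subseteq I\times\{0\}$. Equality holds, since $I\times\{0\}$ lies in the
$P$-orbit of $m$. So the $U_m$ are submanifold charts for $S$.

The boxes $U_m$ and the open sets $V$ in the definition of $S$ cover $M$. A partition
of unity writes any $\xi\in\fg$ with $\xi|_S=0$ as a finite sum of sections that vanish
on $S$ and have compact support in a member of this cover. Each summand lies in $\fn$.
\end{proof}

\subsection{Localization at the group level}\label{sec:group}

The remaining step is topological. It is the only place where we use that the fibers
of $\cK$ are $1$-connected. Put $L:=\Gamma_c(S,\cK)$.

\begin{Lemma}\label{lem:top}
The Lie group $L$ is $1$-connected.
\end{Lemma}

\begin{proof}
For $n\in\{0,1\}$, consider a family $(\sigma_y)_{y\in\bS^n}$ in $L$ such that
$(y,x)\mapsto\sigma_y(x)$ is smooth and all supports lie in a fixed compact set. Any
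two elements of $L$ form such a family, with $n=0$. Since the universal cover of $L_0$
is generated by exponentials, every class in $\pi_1(L)$ is represented by a loop
$s\mapsto\exp(s\eta_1)\cdots\exp(s\eta_r)$, $0\leq s\leq1$. Reparametrized to be
constant near its ends, this loop is such a family with $n=1$. It therefore suffices
to extend every such family continuously to the unit ball in $\R^{n+1}$.

Let $F\subseteq S$ be a finite disjoint union of compact arcs and circles whose
interior contains the supports. Pull $\cK$ back to $\R^{n+1}\times S$, and define a
section by $\sigma_{y/|y|}(x)$ for $|y|\geq\frac12$, and by $\one$ for $x$ outside the
interior of $F$. The remaining set $\{|y|\leq\frac12\}\times F$ is a finite cell
complex of dimension $n+2\leq3$, on whose boundary the section is already given. The
fibers of $\cK$ are $2$-connected, because $\pi_2$ of a finite dimensional Lie group
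vanishes \cite[Thm.~3.7]{Mi95}. So the section extends continuously, one cell at a
time.

A continuous section that is smooth near a closed set can be replaced by a smooth
section which agrees with it on that set \cite[\S6.7]{St51}. We thus obtain a smooth
section, unchanged for $|y|\geq1$ and for $x$ outside a compact neighborhood of $F$.
It defines the required continuous map $\R^{n+1}\to L$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $S$ be as in Proposition~\ref{prop:LA}. We first construct a local section of
$r_S$. Choose a locally finite partition of unity $(\chi_i)$ on $S$, with each
$\chi_i$ compactly supported in the central line $I_i\times\{0\}$ of one of the boxes
$U_m\cong I_i\times B_i$. Choose $v_i\in C_c^\infty(B_i)$ with $v_i(0)=1$. Then
\[ E\eta:=\sum_iv_i(x)\,(\chi_i\eta)(t), \]
with each term read in its own box, defines a continuous linear map
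$E\colon\Gamma_c(S,\fK)\to\fg$ with $(E\eta)|_S=\eta$. Hence
$\Lambda(\exp\eta):=\exp(E\eta)$ is a smooth section of $r_S$ on an identity
neighborhood of $L$. As $L$ is connected, $r_S$ is surjective.

In exponential charts, $r_S$ is the linear restriction map. Every element of
$\ker r_S$ sufficiently close to $\one$ is therefore of the form $\exp\xi$ with
$\xi|_S=0$, and it lies in $\ker\ol\rho$ by Proposition~\ref{prop:LA}. This applies to
\[
\Lambda(l)\Lambda(l')\Lambda(ll')^{-1}\qquad\text{and}\qquad g^{-1}\Lambda(r_S(g))
\]
for $l,l'\in L$ and $g\in G$ close to $\one$. The first case shows that
$\ol\rho\circ\Lambda$ is a local homomorphism from $L$ to $\PU(\cH)$. A local
homomorphism on a $1$-connected Lie group agrees near $\one$ with a global one
\cite[Ch.~III, \S6.1, Lemma~1]{Bo89}, so Lemma~\ref{lem:top} provides a homomorphism
$\ol\rho_S\colon L\to\PU(\cH)$. The second case shows that
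$\ol\rho_S\circ r_S=\ol\rho$ near $\one$, and hence on the connected group $G$.

Since $r_S$ is $P$-equivariant and surjective with smooth local sections, $P$ acts
smoothly on $L$, and $\ol\rho_S(l,\tau):=\ol\rho_S(l)\,\ol\rho(\one,\tau)$ is a
homomorphism on $L\rtimes P$. For $l$ near $\one$ it equals
$\ol\rho(\Lambda(l),\tau)$, so every smooth ray for $\ol\rho$ is smooth for
$\ol\rho_S$. The two representations agree on $P$, and therefore have the same positive
energy cone.
\end{proof}

\begin{thebibliography}{JW13}

\bibitem[Bo89]{Bo89} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3},
Springer, 1989.

\bibitem[JN17]{JN17} B.~Janssens and K.-H.~Neeb, \emph{Covariant central extensions of
gauge Lie algebras}, arXiv:1510.07938.

\bibitem[JN19]{JN19} B.~Janssens and K.-H.~Neeb, \emph{Projective unitary
representations of infinite-dimensional Lie groups}, Kyoto J. Math. \textbf{59} (2019),
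293--341.

\bibitem[JN24]{JN24} B.~Janssens and K.-H.~Neeb, \emph{Positive Energy Representations
of Gauge Groups I: Localization}, Mem. Eur. Math. Soc. \textbf{9}, EMS Press, 2024.
Numbering refers to arXiv:2108.03501.

\bibitem[JW13]{JW13} B.~Janssens and C.~Wockel, \emph{Universal central extensions of
gauge algebras and groups}, J. Reine Angew. Math. \textbf{682} (2013), 129--139.

\bibitem[Mi95]{Mi95} M.~Mimura, \emph{Homotopy theory of Lie groups}, in: Handbook of
Algebraic Topology, North-Holland, 1995, 951--991.

\bibitem[NZ13]{NZ13} K.-H.~Neeb and C.~Zellner, \emph{Oscillator algebras with
semi-equicontinuous coadjoint orbits}, Differential Geom. Appl. \textbf{31} (2013),
268--283.

\bibitem[Ne72]{Ne72} E.~Nelson, \emph{Time-ordered operator products of sharp-time
quadratic forms}, J. Funct. Anal. \textbf{11} (1972), 211--219.

\bibitem[Ni22]{Ni22} M.~Niestijl, \emph{Generalized positive energy representations of
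groups of jets}, arXiv:2211.10390.

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford University
Press, 1986.

\bibitem[\'Sn00]{Sn00} P.~\'Sniady, \emph{Quadratic bosonic and free white noises},
Comm. Math. Phys. \textbf{211} (2000), 615--628.

\bibitem[St51]{St51} N.~Steenrod, \emph{The Topology of Fibre Bundles}, Princeton
University Press, 1951.

\bibitem[To87]{To87} B.~Torr\'esani, \emph{Unitary positive energy representations of
the gauge group}, Lett. Math. Phys. \textbf{13} (1987), 7--15.

\bibitem[Vi85]{Vi85} A.~Villani, \emph{Another note on the inclusion
$L^p(\mu)\subset L^q(\mu)$}, Amer. Math. Monthly \textbf{92} (1985), 485--487.

\end{thebibliography}

\end{document}
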